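# Fredholm Theory for Symplectic Vortices over the Plane: Arbitrary Hamiltonian Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Ziltener proved that the vertical differential of the symplectic vortex equations over the plane is Fredholm when the group acts freely on the zero level of the moment map. We remove all hypotheses on the action. For every finite energy vortex with relatively compact image and every $1<p<\infty$, we determine exactly the weights for which the augmented vertical differential is Fredholm, and we compute its index. Zero may be a singular value of the moment map, the group may be non-abelian, and the almost complex structure need not be integrable. The main step is a normal form at infinity, in which the gauge symmetry is broken in finitely many stages at rational rates.

## 1. Main result and motivation

Let a compact connected Lie group $G$ act on a symplectic manifold $(M,\omega)$ with equivariant moment map $\mu$. Fix an invariant inner product on $\mathfrak g$ and an invariant compatible almost complex structure $J$. We write $L_x:\mathfrak g\to T_xM$ for the infinitesimal action, so that $d\langle\mu,\xi\rangle=\omega(L\xi,\cdot)$.

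Let $P\to\mathbb C$ be a principal $G$-bundle and $\omega_0$ the standard area form. A *pair* $w=(u,A)$ consists of a smooth equivariant map $u:P\to M$ with relatively compact image and a smooth connection. It is a *vortex* [CGS, Mu] if
$$\bar\partial_{J,A}u=0,\qquad F_A+(\mu\circ u)\,\omega_0=0.$$
Its energy is the integral of $e_w=\frac12(|d_Au|^2+|F_A|^2+|\mu\circ u|^2)$. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\|f\|_{p,\lambda}=\|\langle z\rangle^\lambda f\|_{L^p}$. Let $\widetilde{\mathcal B}^p_\lambda$ be the set of pairs with $\|\sqrt{e_w}\|_{p,\lambda}<\infty$.

Salamon proposed to deform the Kirwan map by counting finite energy vortices. The linear theory behind this count is due to Ziltener [Z1, Z2]. He assumes that $\mu$ is proper, that $G$ acts freely on $\mu^{-1}(0)$, and that $\dim M>2\dim G$. He proves that the vertical differential at $w\in\widetilde{\mathcal B}^p_\lambda$ is Fredholm for $p>2$ and $1-2/p<\lambda<2-2/p$, and he also indicates the index for larger weights. Venugopalan and Xu [VX] reproved this, observed that the dimension condition is unnecessary, and constructed charts for the moduli space. They also assume a free action, as does Xu's proof of Salamon's conjecture for monotone contractible targets [X].

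When $0$ is a regular value of $\mu$, convergence of vortices at infinity is known from [GS, Z3, VW, CWW]. Singular values arise whenever the quotient crosses a wall. For them we know of no earlier Fredholm theorem or convergence theorem over the plane.

Let $TM^u=u^*TM/G$, and let $\nabla^A$ be induced by $A$ and the Levi-Civita connection. For a section $\zeta=(v,\alpha)$ of $TM^u\oplus\bigwedge^1(\mathfrak g_P)$ define
$$\mathcal D_w\zeta=\begin{pmatrix}(\nabla^Av+L_u\alpha)^{0,1}-\frac12J(\nabla_vJ)(d_Au)^{1,0}\\ d_A\alpha+\omega_0\,d\mu(u)v\end{pmatrix},\qquad L_w^*\zeta=L_u^*v-d_A^*\alpha .$$
Let $\widetilde{\mathcal X}^{p,\lambda}_w$ be the Banach space of $W^{1,p}_{\rm loc}$ sections for which
$$\Big\|\,|\nabla^A\zeta|+\langle z\rangle^{-1}|\zeta|+|L_u\alpha|+|L_u^*v|+|d\mu(u)v|\,\Big\|_{p,\lambda}\tag{1}$$
is finite. The *augmented vertical differential* and the *vertical differential* are
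$$\widetilde{\mathcal D}_w=(\mathcal D_w,L_w^*):\widetilde{\mathcal X}^{p,\lambda}_w\to L^p_\lambda,\qquad \mathcal D_w:\widetilde{\mathcal X}^{p,\lambda}_w\cap\ker L_w^*\to L^p_\lambda .$$

The result is stated in terms of the following *asymptotic data*, defined precisely in Section 2.

- The real number $\deg w$ is the Chern–Weil degree of $TM^u$.
- Some singular values of the complexified action $L_u^{\mathbb C}$ behave like $|z|^{-\beta}$ with $\beta\in\mathbb Q\cap[0,1]$. The sum of these exponents is $\beta(w)$.
- The singular values with $\beta=1$ behave like $m_l/|z|$. The limit holonomy on the corresponding lines is $e^{2\pi i\kappa_l}$.
- The remaining directions have limit holonomies $e^{2\pi i\vartheta_j}$, where $0\le\vartheta_j<1$.

These data determine the discrete set
$$S_w=\{\vartheta_j+n\}\ \cup\ \Big\{1\pm\sqrt{(n+\kappa_l)^2+m_l^2}\Big\}\qquad(n\in\mathbb Z).$$

**1. Theorem.** *Let $1<p<\infty$. Assume one of the following.*

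*(a) $w$ is a finite energy vortex.*

*(b) $p>2$, $w\in\widetilde{\mathcal B}^p_{\lambda'}$ for some $\lambda'>1-2/p$, and the limit orbit of $u$ at infinity has finite stabilizers.*

*Then $w$ has asymptotic data. For every $\lambda\in\mathbb R$, with $\delta:=\lambda-1+2/p$, the following statements hold.*

*(i) $\widetilde{\mathcal D}_w$ is Fredholm if and only if $\delta\notin S_w$. In that case its real index is given by*
$$\begin{aligned}\tfrac12\operatorname{ind}\widetilde{\mathcal D}_w={}&\deg w-\beta(w)+\sum_j\big(\lceil\vartheta_j-\delta\rceil-\vartheta_j\big)\\&+\operatorname{sgn}(1-\delta)\,\#\big\{(l,n):(n+\kappa_l)^2+m_l^2<(1-\delta)^2\big\}.\end{aligned}\tag{2}$$

*(ii) If $\delta\notin S_w$, then $\mathcal D_w$ is Fredholm. Its index equals that of $\widetilde{\mathcal D}_w$ for $\delta\le1$, and exceeds it by $\dim\{\xi:d_A\xi=0,\ L_u\xi=0\}$ for $\delta>1$. If $\delta\in S_w\setminus\{1\}$, then $\mathcal D_w$ is not Fredholm.*

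In case (a) nothing is assumed about $\mu$ or the action. Case (b) contains the theorem of [Z1] and extends it to orbifold quotients, in the spaces used there.

**2. Corollary.** *Let $p>2$ and $\delta>0$, and let $w\in\widetilde{\mathcal B}^p_\lambda$ have a limit orbit with finite stabilizers. Consider $\mathcal D_w$ on the space of $\zeta\in\ker L_w^*$ with finite norm*
$$\|\zeta\|_\infty+\big\||\nabla^A\zeta|+|d\mu(u)v|+|\alpha|\big\|_{p,\lambda}.\tag{3}$$
*It is Fredholm if and only if $\delta\notin\bigcup_j(\vartheta_j+\mathbb Z)$. Its index is then*
$$2\deg w+2\,\#\{j:\vartheta_j=0\}+2\sum_j\big(\lceil\vartheta_j-\delta\rceil-\vartheta_j\big).$$

For small $\delta$ this equals $\dim M-2\dim G+2\deg w-2\sum_j\vartheta_j$. For a free action all $\vartheta_j$ vanish and $\deg w$ is the Maslov index of [Z1].

**Examples.**

*All the data occur.* Let $T^2$ act on $\mathbb C^3$ with weights $(n,0),(1,1),(1,-1)$, and shift the moment map in the first factor only. By [VW, Proposition 1.2], the polynomials $(z^d,k,k)$, with $k\neq0$ constant, define a vortex of degree $d/n$ for the first circle. Its last two components agree, so it is a $T^2$-vortex with trivial second connection. These components decay like $|z|^{-d/n}$, and for $d>0$ the stabilizer at infinity contains a circle. Thus every rational $\beta\in(0,1]$ occurs. For $d=n$ the number $m_1$ is proportional to $|k|$, so $S_w$ varies continuously with the vortex.

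*The norm (3) has to be changed.* Let $S^1$ act on $\mathbb C$ with $\mu^{-1}(0)=\{0\}$, and let $w=(0,0)$. Take $0\ne f\in C_0^\infty(\mathbb C\setminus\{0\})$. The forms $\alpha=*d(f(\cdot/R))$, $R\to\infty$, show that $\mathcal D_w$ is not Fredholm for the norm (3).

*With infinite stabilizers the vortex equations are needed.* For the same action let $A=0$, $z_n=4^n$ and $k_n=z_n^{-7/4}$. Choose $u$ with $|u|+|z||du|\le C\langle z\rangle^{-3/4}$ and $u=k_n(z-z_n)$ for $|z-z_n|<z_n/10$. Then $w\in\widetilde{\mathcal B}^p_\lambda$ for $\delta<1/2$. On each of these discs, $(1,-i)e^{-k_n|z-z_n|^2/2}$ solves $\widetilde{\mathcal D}_w\zeta=0$ in the notation of (4) below. Its width $z_n^{7/8}$ is much smaller than the disc. Cutting off shows that $\widetilde{\mathcal D}_w$ is Fredholm for no weight.

The proof of Theorem 1 has a linear part and a nonlinear part. The linear part follows Ziltener's idea of splitting the operator into Cauchy–Riemann operators and operators with a mass term. In our setting the masses decay at several different rates. The nonlinear part shows that every vortex admits such a splitting.

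The picture of successive symmetry breaking, detected by invariant polynomials, is modelled on the theory of Hitchin's equations near a puncture [Si, BB, Mo]. That theory relies on integrability and on the adjoint representation. Here a differential inequality (Lemma 11) takes their place. The first decay estimate uses the isoperimetric method of [GS, Z3], with an inequality that holds at singular levels. We do not address transversality or compactness.

### Organization of the article

Section 2 defines normal forms and asymptotic data. Section 3.1 reduces the main result to a linear theorem and an existence theorem for normal forms. These are proved in Sections 3.2 and 3.3. The estimates used in Section 3.3 are proved in Section 3.4. Appendix A treats linear charts and the decay of the energy.

## 2. Background and notation

### The complex form of the operator

Put $E_0=\mathfrak g_P\otimes\mathbb C$ and $E_1=TM^u$. Let $\nabla$ denote their unitary connections; on $E_1$ this is the $J$-linear part of $\nabla^A$. Let $\partial_1,\partial_2$ be the standard frame of $\mathbb C$.

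Identify $\alpha$ with $\alpha(\partial_1)+i\alpha(\partial_2)\in E_0$, and a $(0,1)$-form with twice its value on $\partial_1$. Combine $L_w^*\zeta$ and the second component of $\mathcal D_w\zeta$ as real and imaginary parts. Since $(L^{\mathbb C})^*=L^*+i\,d\mu$,
$$\widetilde{\mathcal D}_w=\begin{pmatrix}\nabla_1+i\nabla_2&L_u^{\mathbb C}\\ (L_u^{\mathbb C})^*&\nabla_1-i\nabla_2\end{pmatrix}+O(|d_Au|).\tag{4}$$

Write $z=e^t$ with $t=\tau+i\theta$. Put $Z=[\tau_0,\infty)\times S^1$ and $Z_T=[T,T+1]\times S^1$. We increase $\tau_0$ freely. **On $Z$, norms and derivatives refer to the cylindrical metric.** Set $\mathcal L=e^tL_u^{\mathbb C}$. After multiplication by $\bar z$, and in terms of $(v,e^{-2i\theta}\alpha)$, the matrix in (4) becomes
$$\nabla_\tau+\begin{pmatrix}i\nabla_\theta&\mathcal L\\ \mathcal L^*&2-i\nabla_\theta\end{pmatrix},\tag{5}$$
and the weight becomes $e^{\delta\tau}$.

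A function is *small in $L^s$* if its $L^s(Z_T)$ norm is $O(e^{-\epsilon T})$ for some $\epsilon>0$. The constants $C$ and $\epsilon$ may change from line to line. By Hölder's inequality, a function that is small in $L^s$ and is $O(e^{C\tau})$ is small in $L^{s'}$ for some $s'>s$. We refer to this as *interpolation*.

### Normal forms and asymptotic data

**3. Definition.** Let $q>2$. A *$q$-normal form* of $w$ consists of

- rational numbers $1=c_1>\dots>c_\ell>0$;
- orthogonal splittings $E_k=E_k^1\oplus\dots\oplus E_k^\ell\oplus E_k^\circ$ over $Z$, for $k=0,1$;
- flat unitary connections $\nabla^\infty$ preserving the splittings, with parallel frames of class $W^{1,q}_{\rm loc}$;
- a block diagonal map $\mathcal L_\infty=\mathcal L^1\oplus\dots\oplus\mathcal L^\ell\oplus\Lambda:E_0\to E_1$.

On $E_0$ the splitting and connection must be complexifications of real ones. We further require:

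(i) $|\nabla-\nabla^\infty|+|d_Au|\to0$ in $L^q(Z_T)$ as $T\to\infty$.

(ii) Each $\mathcal L^i$ is invertible, $\nabla^\infty\mathcal L^i=c_i\,dt\,\mathcal L^i$, and $\nabla^\infty\Lambda=0$.

(iii) $\mathcal L-\mathcal L_\infty$ maps $E_0^i$ into $E_1^1\oplus\dots\oplus E_1^i$ with norm $o(e^{c_i\tau})$. Its restriction to $E_0^\circ$ is bounded and tends to $0$ in $L^q(Z_T)$.

Given a normal form, put
$$\beta(w)=\sum_i(1-c_i)\operatorname{rk}E_0^i+\operatorname{rk}\Lambda .$$
Let $h$ be the holonomy of $\nabla^\infty$ in the direction of increasing $\theta$. Let $(m_l^2,e^{2\pi i\kappa_l})$, with $m_l>0$, be the joint eigenvalues of $(\Lambda^*\Lambda,h)$ on $(\ker\Lambda)^\perp$. Let $e^{2\pi i\vartheta_j}$ be the eigenvalues of $h$ on $\operatorname{coker}\Lambda\oplus\overline{\ker\Lambda}$. All eigenvalues are listed with multiplicity.

Finally, let $\chi$ be a cutoff equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put
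$$\deg w=\lim_{T\to\infty}\frac i{2\pi}\int_{\mathbb C}\chi(\tau-T)\operatorname{tr}F_{(E_1,\nabla)} .$$
By Stokes' theorem and (i), the limit exists and equals the Chern–Weil degree of any extension of $\nabla^\infty$ to all of $E_1$. The corresponding number for $E_0$ is zero.

## 3. Proof of the main result

### 3.1. Reformulation

**4. Theorem.** *Suppose that $w$ has a $q$-normal form with $q\ge p$. Then Theorem 1(i) holds for $w$. If $\delta\ne1$ or $E_0^\circ=0$, then the image of $L_w^*$ has finite codimension.*

**5. Theorem.** *In case (a), $w$ has a $q$-normal form for every $2<q<\infty$. In case (b), it has a $p$-normal form with $\ell=1$, $E_0^\circ=0$, $E_1^\circ=(\operatorname{im}\mathcal L)^\perp$ and $|\nabla-\nabla^\infty|\le C|d_Au|$.*

*Proof of Theorem 1.* Part (i) follows from Theorems 4 and 5. The operators $\mathcal D_w$ and $\widetilde{\mathcal D}_w$ have the same kernel, and there is an exact sequence
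$$0\to\operatorname{coker}\mathcal D_w\to\operatorname{coker}\widetilde{\mathcal D}_w\to\operatorname{coker}L_w^*\to0.\tag{6}$$
In all cases of (ii) the last term is finite dimensional, so the image of $L_w^*$ is closed.

Compactly supported sections are dense for the norm (1). Hence the annihilator of this image consists of those $\xi\in L^{p/(p-1)}_{-\lambda}$ with $d_A\xi=0$ and $L_u\xi=0$. A nonzero parallel section lies in that space exactly when $\delta>1$. This proves Theorem 1. ∎

*Proof of Corollary 2.* Let $\mathcal X'$ be the space defined by adding $\|L_u^*v\|_{p,\lambda}$ to (3) and dropping the condition $L_w^*\zeta=0$. The space of the corollary is $\mathcal X'\cap\ker L_w^*$, with an equivalent norm.

By Morrey's inequality, $\mathcal X'$ contains $\widetilde{\mathcal X}^{p,\lambda}_w$. Since $e^{\delta\tau}(\nabla-\nabla^\infty)\in L^p(Z)$, it also contains the parallel sections of $E_1^\circ$, cut off near $\partial Z$.

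Conversely, if $\zeta\in\mathcal X'$, then $e^{\delta\tau}\nabla^\infty\zeta\in L^p(Z)$. Hardy's inequality in $\tau$ shows that the $E_1^\circ$-component has a limit $\zeta_\infty$ in $L^p(S^1)$, with $e^{\delta\tau}(\zeta^\circ-\zeta_\infty)\in L^p(Z)$. The limit is parallel. Thus $\widetilde{\mathcal X}^{p,\lambda}_w$ has codimension $2\#\{j:\vartheta_j=0\}$ in $\mathcal X'$.

By Theorem 4 and the preceding description of the annihilator, $L_w^*$ is onto. The corollary now follows from (2) and (6). ∎

### 3.2. Proof of Theorem 4 (linear theory)

We use the following theorem of Lockhart and McOwen [LM]. Suppose a first order elliptic operator has the translation invariant form $\partial_\tau+\mathsf A$ on a cylindrical end, with $\mathsf A$ self-adjoint. Then it is Fredholm from $e^{-\delta\tau}W^{1,p}$ to $e^{-\delta\tau}L^p$ exactly when $\delta$ is not an eigenvalue of $\mathsf A$. When $\delta$ increases across an eigenvalue, the index drops by its multiplicity.

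**Reduction to a model.** Put $\rho_i=e^{c_i\tau}$. By Definition 3(iii), the block of $\mathcal L-\mathcal L_\infty$ from $E_0^j$ to $E_1^i$ is $o(\min\{\rho_i,\rho_j\})$. Hence on $Z$
$$|\zeta|+|\mathcal L\alpha|+|\mathcal L^*v|\asymp|\zeta|+\sum_i\rho_i|\zeta^i| .$$
The same holds with $\bar\alpha$ in place of $\alpha$.

Multiplication $L^q\times W^{1,p}\to L^p$ is bounded on $Z_T$, and it is compact for a fixed first factor. It follows that on $Z$ the norm (1) is equivalent to the $L^p$ norm of
$$e^{\delta\tau}\Big(|\nabla^\infty\zeta|+|\zeta|+\sum_i\rho_i|\zeta^i|\Big).$$
Now replace $(\nabla,\mathcal L)$ by any extension of $(\nabla^\infty,\mathcal L_\infty)$, and drop the last term of (4). The change is compact over bounded sets, and its norm over $\{\tau\ge T\}$ tends to zero. So it is a compact operator.

Diagonalize the holonomy together with the parallel maps $\rho_i^{-2}(\mathcal L^i)^*\mathcal L^i$ and $\Lambda^*\Lambda$. The model then splits over $Z$ into blocks of two kinds:

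- single flat line bundles, coming from $\ker\Lambda$ and $\operatorname{coker}\Lambda$;
- pairs of flat line bundles $F_0\to F_1$, on which $|\mathcal L_\infty|=me^{c\tau}$ and $\nabla^\infty\mathcal L_\infty=c\,dt\,\mathcal L_\infty$, with $m>0$ and $c\ge0$.

Extensions of a complex bundle over a disc are classified by one integer. We may therefore extend the line bundles over $\mathbb C$ so that their sums are $E_0$ and $E_1$. It remains to treat each block. The indices below are complex.

**Single line bundles.** Let $F\subset E_1$ have degree $d\equiv\vartheta\pmod{\mathbb Z}$. Choosing the connection rotationally symmetric gives a holomorphic frame of length $|z|^{-d}$ near infinity. The block is Fredholm exactly when $\delta\notin\vartheta+\mathbb Z$. Its kernel is spanned by $z^k$ with $0\le k<d-\delta$, and its cokernel by $\bar z^k$ with $0\le k<\delta-d-1$. So its index is
$$\lceil d-\delta\rceil=\deg F+\lceil\vartheta-\delta\rceil-\vartheta .$$
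For $F\subset E_0$, apply this to the conjugate bundle.

**Claim.** *If $c>0$, or if $c=0$ and $\delta=1$, then a pair is Fredholm of index $\deg F_1-\deg F_0-(1-c)$.*

*Proof.* In the form (4) the mass term is $f=e^{-t}\mathcal L_\infty$. For a constant $f_*\neq0$, the operator (4) with trivial connection has a symbol of determinant $-(|\xi|^2+|f_*|^2)$. By Mikhlin's theorem and scaling it is invertible. Its inverse controls $\|d\zeta\|_p+|f_*|\|\zeta\|_p$ with a constant independent of $f_*$.

Replace $f$ by $sf$ with $s\ge1$. Use a cover of bounded overlap by discs of radius $\eta\langle z_k\rangle$ centred at points $z_k$. On each disc, $f$ and the weight are constant up to a factor $1+O(\eta)$. Patching the constant coefficient inverses gives left and right parametrices, with errors
$$O(\eta)+O\big((\eta s\langle z\rangle|f|)^{-1}\big).$$

If $c>0$, these errors are less than $\frac12$ near infinity for a suitable $\eta$, so the block is Fredholm for all $s$. If $c=0$, the matrix in (5) has eigenvalues
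$$1\pm\sqrt{(n+\kappa)^2+s^2m^2},\qquad n\in\mathbb Z,\tag{7}$$
and none equals $1$. In both cases the index is independent of $s$.

Since $\nabla^\infty f=(c-1)\,dt\,f$, the winding number of $f$ in global frames is $k=\deg F_1-\deg F_0-(1-c)$. If $k=0$, extend $f$ without zeros. For large $s$ the parametrices then work on the whole plane, so the index is $0$. Changing the degree of $F_1$ by $k$ inside a disc changes the index by $k$, by excision and Riemann–Roch. This proves the claim.

For $c=0$ and other values of $\delta$, apply [LM] and (7) with $s=1$. Summing over all blocks gives the set $S_w$ and formula (2).

**The image of $L_w^*$.** It suffices to find a right parametrix on $Z$ for the real part of the $E_0$-component of the model. Such a parametrix can be patched with an interior one. On the $E_0^i$, the pairs with $c>0$ provide it.

On $E_0^\circ$, put $b=1-\delta\neq0$ and take $v=0$. We must invert the cylindrical divergence on one-forms of growth $e^{b\tau}$. Take the form $(\nabla^\infty_\tau-2b)\xi\,d\tau+\nabla^\infty_\theta\xi\,d\theta$. After conjugation by $e^{b\tau}$, its divergence is $(\Delta-b^2)\xi$. This operator is invertible on the full cylinder. This proves Theorem 4. ∎

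### 3.3. Proof of Theorem 5 (existence of a normal form)

We equip a unitary representation $\mathbb V$ with its real inner product and with
$$\omega(x,x')=\langle ix,x'\rangle,\qquad\langle\mu(x),\xi\rangle=\tfrac12\omega(\xi x,x).$$
For a subspace $\mathfrak a\subset\mathfrak g$, the $\mathfrak a$-component of $\mu$ is written $\mu_{\mathfrak a}$. The next two results are proved in Appendix A.

**6. Proposition (linear charts).** *Every orbit in $\mu^{-1}(0)$ has an invariant neighbourhood $U$ with an equivariant embedding into some $\mathbb V$ that preserves $\omega$ and $\mu$ and whose differential is complex linear along the orbit.*

**7. Proposition.** *For a finite energy vortex, $e_w$ is bounded and $d_Au$ is small in $L^2$. There is a point $x_1\in\mu^{-1}(0)$ such that $\operatorname{dist}(u,Gx_1)=O(e^{-\epsilon\tau})$.*

In case (b), $d_Au$ is small in $L^p$, and the last assertion follows from Morrey's inequality. In both cases we may therefore regard $u$ over $Z$ as taking values in $U\subset\mathbb V$. Put $\phi=e^tu$.

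**8. Definition.** A *tower of height $\ell$* consists of closed subgroups $G=K_1\supset\dots\supset K_{\ell+1}=K$, a reduction $P_K$ of $P|_Z$ to $K$, rational numbers $1=c_1>\dots>c_\ell>0$, points $x_i\in\mathbb V$, and sections $\sigma_i$ of $P_K\times_K\mathbb V$, subject to (T1)–(T3) below.

We use the following notation:
$$\mathfrak m_i=\mathfrak k_i\cap\mathfrak k_{i+1}^\perp,\quad\mathfrak m=\bigoplus_i\mathfrak m_i,\quad N_i=\mathfrak m_i^{\mathbb C}x_i,\quad N=\sum_iN_i,\quad\rho_i=e^{c_i\tau}.$$
Let $\pi_1=\mathrm{id}$. For $i\geq2$, let $\pi_i$ be the orthogonal projection whose kernel is the space of $\mathfrak k_i$-fixed vectors. Write $A=\Gamma+a$, where $\Gamma$ is a connection on $P_K$ with covariant derivative $D$, and $a=\sum a_i$ with $a_i$ valued in $\mathfrak m_i$. Put
$$\Theta_i=|a_i|+\rho_i^{-1}\big(|\pi_i(a\phi)|+|D(\pi_i\phi-\sigma_i)|\big),\qquad\Theta=e^{-\epsilon\tau}+\sum_{i\le\ell}\Theta_i .$$

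**(T1)** The point $x_i$ lies in $\pi_i\mathbb V$, is orthogonal to $N_1,\dots,N_{i-1}$, and satisfies $\mu_{\mathfrak k_i}(x_i)=0$. Its stabilizer in $\mathfrak k_i$ is $\mathfrak k_{i+1}$, and $K_{i+1}$ preserves $\mathbb Cx_i$. In each local section of $P_K$, $\sigma_i$ equals $e^{c_it}x_i$ times a constant of modulus one. The group $K_2$ is the stabilizer of $x_1$, and $\sigma_1=e^tx_1$.

**(T2)** $|\pi_i\phi-\sigma_i|\le Ce^{-\epsilon\tau}\rho_i$, and $\phi\perp\mathfrak m_i\sigma_i$.

**(T3)** $\Theta$ is small in $L^2$. In case (a) it is also $O(e^{C\tau})$.

Several consequences will be used repeatedly. The spaces $\mathfrak m_i$, $N_i$ and $\pi_i\mathbb V$ are $K_{i+1}$-invariant, so the $N_i$ are mutually orthogonal. Since $\mu_{\mathfrak k_i}(x_i)=0$, we have $\mathfrak m_ix_i\perp i\mathfrak m_ix_i$. Hence $\mathfrak m_i^{\mathbb C}\to N_i$ is an isomorphism. Also $D\sigma_i=c_i\sigma_i\,dt$, $\xi=\xi\pi_i$ for $\xi\in\mathfrak k_i$, and $|d_Au|+|Du|\le C\Theta$.

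A tower of height one exists. Let $P_K$ consist of the frames in which $x_1$ is the point of $Gx_1$ nearest to $u$. Then $u$ and $Du$ are orthogonal to $\mathfrak gx_1$. From $d_Au=Du+au$ we get $|a|+|Du|\le C|d_Au|$.

In case (b) we use this tower. It has $\mathfrak k=0$, and $\Theta$ is small in $L^p$. In case (a) we use the tower given by the next two results, proved in Section 3.4. A superscript $N$ denotes the component in $N$.

**9. Proposition.** *Every finite energy vortex has a tower for which $y=\pi_{\ell+1}\phi$ is bounded, $y^N$ is small in $L^2$, and*
$$\sum_{T\in\mathbb N,\ T\geq\tau_0}\big\||Dy|+|\mu_{\mathfrak k}(y)|\big\|_{L^2(Z_T)}<\infty .$$

**10. Proposition.** *For this tower, $\Theta$ is small in $L^q$ for every $q<\infty$.*

We also need the vortex equations in a tower. Extend $(i-J_x)\circ\operatorname{pr}_{T_xU}$ from a neighbourhood of $Gx_1$ in $U$ to a smooth equivariant map $Q:\mathbb V\to\operatorname{End}_{\mathbb R}\mathbb V$. It vanishes on $Gx_1$. Write
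$$D^\pm=D_\tau\pm iD_\theta,\qquad a^+=a_\tau+ia_\theta,\qquad\operatorname{curl}a=D_\tau a_\theta-D_\theta a_\tau .$$
Since $\mu$ is quadratic, the equations read
$$D^+\phi+a^+\phi=R_0:=e^tQ(u)\,d_Au(\partial_\theta),\tag{8}$$
$$F_\Gamma+\operatorname{curl}a+[a_\tau,a_\theta]=-\mu(\phi).\tag{9}$$
Here $F_\Gamma$ is evaluated on $(\partial_\tau,\partial_\theta)$.

*Proof of Theorem 5.* **The limit connection.** In case (b), $\Gamma$ is flat and $y=0$. In case (a), (9) gives
$$F_\Gamma=-\mu_{\mathfrak k}(y)-[a_\tau,a_\theta]_{\mathfrak k}.$$
We have $|D\mu_{\mathfrak k}(y)|\le C|Dy|$ and $W^{1,2}\subset L^q$. So Propositions 9 and 10 imply $\sum_T\|F_\Gamma\|_{L^q(Z_T)}<\infty$.

In radial gauge, $\Gamma$ therefore converges in $L^q(S^1)$ to a connection $\Gamma_\infty$, which we regard as a flat connection over $Z$. Likewise $y$ converges in $L^2(S^1)$. Being bounded, it converges in $L^q(S^1)$. Its limit $y_\infty$ is $\Gamma_\infty$-parallel and orthogonal to $N$.

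**The frames.** Let $W=T_{x_1}U$, a complex subspace of $\mathbb V$. It contains each $N_i$, by (T2) and because $\xi u\in T_uU$.

Choose a smooth $K_2$-equivariant family of unitary maps $(T_xU,J)\to W$ for $x$ near $x_1$, equal to the identity at $x_1$. It identifies $E_1$ with $P_K\times_KW$, and then $|\nabla-D|\le C(|Du|+|a|)$.

For $\xi\in\mathfrak m_i$ we have $\xi u=e^{-t}\xi\pi_i\phi$. So the map $\xi\mapsto\mathcal L\xi-\xi\sigma_i$ on $\mathfrak m_i^{\mathbb C}$ has size $O(e^{-\epsilon\tau}\rho_i)$ and covariant derivative $O(\Theta\rho_i)$. Define $\Psi_1\in\operatorname{End}E_1$ by
$$\Psi_1(\xi\sigma_i)=\mathcal L\xi\quad(\xi\in\mathfrak m_i^{\mathbb C}),\qquad\Psi_1=\mathrm{id}\ \text{ on }W\cap N^\perp .$$
Then $\Psi_1=1+O(e^{-\epsilon\tau})$ and $D\Psi_1=O(\Theta)$.

Apply Gram–Schmidt to the blocks $N_1,\dots,N_\ell,W\cap N^\perp$, in this order. This gives $\Psi_1=\Psi\Psi_2$, where $\Psi$ is unitary and $\Psi_2$ is block upper triangular with positive diagonal blocks. Both factors satisfy the same estimates as $\Psi_1$. Set
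$$E_0^i=\mathfrak m_i^{\mathbb C},\quad E_0^\circ=\mathfrak k^{\mathbb C},\quad E_1^i=\Psi N_i,\quad E_1^\circ=\Psi(W\cap N^\perp),$$
$$\mathcal L^i\xi=\Psi(\xi\sigma_i),\qquad\Lambda\xi=\Psi(\xi y_\infty).$$
Here $\xi y_\infty\in W$, because $\mathcal L\xi=\xi y+O(e^{-\epsilon\tau})$ for $\xi\in\mathfrak k$. Let $\nabla^\infty$ be induced by $\Gamma_\infty$, and transported by $\Psi$ on $E_1$.

Conditions (i) and (ii) of Definition 3 follow from the estimates above. Condition (iii) follows from $\mathcal L\xi=\Psi\Psi_2(\xi\sigma_i)$ on $E_0^i$, and from the convergence of $y$ on $E_0^\circ$. In case (b), $\Psi$ is a smooth function of $u$ alone, so $|\nabla-\nabla^\infty|\le C|d_Au|$. This proves Theorem 5. ∎

### 3.4. Proofs of the results of subsection 3.3

Fix a vortex, a tower, and a number $c\ge0$. In any representation of $\mathfrak k$, a prime denotes the component orthogonal to the fixed vectors. Put
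$$f=e^{-ct}\phi,\qquad y=f',\qquad f_0=f-y,$$
$$\mathcal N=|Dy|^2+e^{-2c\tau}|\mu_{\mathfrak k\oplus\mathfrak m'}(\phi)|^2,\qquad b=e^{-\epsilon\tau}|Dy|+\Theta|y| .$$
A change of branch of $t$ multiplies $f$ by a unit constant and does not affect norms.

**11. Lemma.** *For large $\tau$ there is a vector field $g$ with $|g|\le C|y|b$ such that*
$$\Delta|y|^2\ \ge\ \mathcal N-C\Theta^2|y|^2+\operatorname{div}g.\tag{10}$$
*Moreover,*
$$|a'f_0|\le C(|Dy|+b),\qquad|D^+(y-y^N)|\le Cb,\qquad|y^N|\le Ce^{-\epsilon\tau}\big(|y|+\sqrt{\mathcal N}\big).\tag{11}$$

*Proof.* Write $\tilde\sigma_i=e^{-ct}\sigma_i$ and $\tilde\rho_i=e^{-c\tau}\rho_i$. By (T2), $|y|\le Ce^{-\epsilon\tau}\tilde\rho_i$ for all $i$.

*Step 1: algebraic estimates.* The projection onto the $\mathfrak k$-fixed vectors commutes with $\pi_i$ and $D$, and it fixes $\sigma_i$. So for a unit vector $\xi\in\mathfrak m_i^{\mathbb C}$,
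$$\xi f_0=\xi\tilde\sigma_i+O(e^{-\epsilon\tau}\tilde\rho_i),\qquad\xi Df_0=(c_i-c)\,dt\,\xi\tilde\sigma_i+O(\Theta\tilde\rho_i).\tag{12}$$
Since the $N_i$ are orthogonal, it follows that
$$|\xi f_0|\asymp\sum_i\tilde\rho_i|\xi_i|\qquad\text{for }\xi=\sum_i\xi_i\in\mathfrak m^{\mathbb C}.\tag{13}$$

The map $\xi\mapsto\xi f_0$ is $\mathfrak k$-equivariant, so $(\xi f_0)'=\xi_{\mathfrak m'}f_0$. Put $a^0=a-a'$. Then $a^0f_0$ is the fixed part of $af-ay$, which gives $|\pi_i(a^0f_0)|\le C\Theta\tilde\rho_i$. By (13), $|a'(a^0f_0)|\le C\Theta|a'f_0|$.

Now expand $[a_\tau,a_\theta]f_0$. The term with two factors $a^0$ is fixed. Every other term has the form $a'(a^0f_0)$ or ends in $a'f_0$. Hence
$$\big|[a_\tau,a_\theta]_{\mathfrak m'}f_0\big|\le C\Theta|a'f_0|.\tag{14}$$

Finally, $\mathfrak k$ kills $f_0$ and $\mu(f_0)$ is $\mathfrak k$-fixed. Therefore
$$\mu_{\mathfrak k}(f)=\mu_{\mathfrak k}(y),\qquad\omega(\xi f_0,y)=\langle\mu(f)-\mu(y),\xi\rangle\quad(\xi\in\mathfrak m').\tag{15}$$

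*Step 2: proof of (11).* The endomorphism $Q(u-u')$ commutes with $\mathfrak k$ and is $O(e^{-\epsilon\tau})$. Hence
$$|R_0'|\le Ce^{\tau}\big(e^{-\epsilon\tau}|(d_Au)'|+|u'||d_Au|\big).\tag{16}$$
So (8) gives
$$D^+y+a'^+f_0=R,\qquad|R|\le Cb+Ce^{-\epsilon\tau}|a'f_0|.\tag{17}$$
By (13), $|a'^+f_0|\asymp|a'f_0|$. This proves the first inequality of (11), and also $|R|\le Cb$. Projecting (17) to $N^\perp$ and using (12) proves the second.

For $\xi\in\mathfrak m_i'$, (T2) gives $\langle y,\xi\tilde\sigma_i\rangle=0$. For unit $\xi$, (12) and (15) give
$$|\langle y,i\xi\tilde\sigma_i\rangle|\le|\mu_{\mathfrak m'}(f)|+C|y|^2+Ce^{-\epsilon\tau}\tilde\rho_i|y| .$$
The vectors $\xi\tilde\sigma_i$ and $i\xi\tilde\sigma_i$ span $N'$. Dividing by $\tilde\rho_i$ and using $c_i>0$ proves the third inequality.

Differentiating $\langle y,\xi\tilde\sigma_i\rangle=0$ and using (12), we also obtain the following bounds for all components of the one-forms involved:
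$$|\langle y,a'f_0\rangle|\le C|y|b,\qquad|\langle Dy,a'f_0\rangle|+|\langle y,a'Df_0\rangle|\le C(|y^N|+b)\,|a'f_0|.\tag{18}$$

*Step 3: proof of (10).* Write $\equiv$ for equality up to terms $O\big((|y^N|+b)(|Dy|+b)\big)$ and divergences of vector fields of size $O(|y|b)$. Since $D^-D^+=D_\tau^2+D_\theta^2+iF_\Gamma$,
$$\tfrac12\Delta|y|^2=|Dy|^2-2\langle\mu(y),F_\Gamma\rangle+\langle y,D^-D^+y\rangle .$$
By (9) and (15), the middle term is $\equiv2e^{-2c\tau}|\mu_{\mathfrak k}(\phi)|^2$. By (17), the last term equals
$$\langle y,D^-R\rangle-\langle y,(\operatorname{div}a')f_0\rangle-\langle y,a'^+D^-f_0\rangle-\omega\big((\operatorname{curl}a')f_0,y\big).$$
The first three of these terms are $\equiv0$, by the product rule and (18).

By (15), the fourth equals $-\langle\operatorname{curl}a',\mu(f)\rangle+\langle\operatorname{curl}a',\mu(y)\rangle$. The second summand is $\equiv0$ by the product rule. By (9), the first is
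$$e^{-2c\tau}|\mu_{\mathfrak m'}(\phi)|^2+\big\langle[a_\tau,a_\theta]_{\mathfrak m'},\mu(f)\big\rangle ,$$
and its last term is $\equiv0$ by (14) and (15). Thus
$$\tfrac12\Delta|y|^2\equiv|Dy|^2+e^{-2c\tau}\big(2|\mu_{\mathfrak k}(\phi)|^2+|\mu_{\mathfrak m'}(\phi)|^2\big).$$
By (11), the error that is not a divergence is at most $\frac12\mathcal N+C\Theta^2|y|^2$ for large $\tau$. This proves Lemma 11. ∎

The next proof uses two classical facts.

**(KN)** Let a compact group $K$ act unitarily on $V$. Let $I=(I_\nu)$ be homogeneous generators of the invariant complex polynomials, of degrees $d_\nu>0$. Then $I(V)$ is closed, and each nonempty fibre of $I$ meets $\mu_{\mathfrak k}^{-1}(0)$ in exactly one $K$-orbit [KN, Sc].

**(Ł)** If a real polynomial $\mathcal P\ge0$ has a zero, then
$$\operatorname{dist}(x,\mathcal P^{-1}(0))\le C(1+|x|)^C\,\mathcal P(x)^\gamma$$
for some $0<\gamma\le1$ [Hö].

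*Proof of Proposition 9.* Given a tower, let
$$c=\inf\{s>0:\ \pi_{\ell+1}\phi=O(e^{s\tau})\}.$$
By (T2), $c<c_\ell$. We apply Lemma 11 with this $c$, so that $|y|=O(e^{s\tau})$ for every $s>0$.

Testing (10) against the square of a cutoff gives $\int_{Z_T}\mathcal N=O(e^{sT})$ for every $s>0$. Hence $b$, $g$ and $y^N$ are small in $L^2$, and $\Theta^2|y|^2$ is small in $L^1$. These quantities and $Dy$ are $O(e^{C\tau})$, so interpolation applies to them.

Let $V=\pi_{\ell+1}\mathbb V\cap N^\perp$, and let $I$ be as in (KN).

**Claim 1.** *There are constants $I_\nu^\infty$ with $I_\nu(y-y^N)=I_\nu^\infty+O(e^{-\epsilon\tau})$. They vanish unless $d_\nu c\in\mathbb Z$.*

The function $H=e^{d_\nu ct}I_\nu(y-y^N)$ is single valued on $Z$. By invariance of $I_\nu$, (11) and interpolation, $e^{-d_\nu c\tau}\bar\partial H$ is small in $L^q$ for some $q>2$.

On the full cylinder, $\bar\partial:W^{1,q}\to L^q$ is invertible for every non-integer exponential weight. So $H$ differs by $O(e^{(d_\nu c-\epsilon)\tau})$ from a holomorphic function. That function is $O(e^{(d_\nu c+s)\tau})$ for every $s>0$, and its Laurent expansion proves Claim 1.

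By (KN), the polynomial
$$\mathcal P(x)=|x^N|^2+|\mu_{\mathfrak k}(x)|^2+|I(x-x^N)-I^\infty|^2$$
on $\pi_{\ell+1}\mathbb V$ vanishes on exactly one orbit $Kx_*$. By Claim 1, this orbit is invariant under multiplication by $e^{2\pi ic}$. By (11) and (15),
$$\mathcal P(y)\le e^{-2c\tau}\mathcal N+Ce^{-\epsilon\tau}(1+\mathcal N).\tag{19}$$

**Claim 2.** *If $c>0$, the tower extends to a tower of height $\ell+1$ whose last group has smaller dimension.*

By (19) and (Ł), $\operatorname{dist}(y,Kx_*)$ is small in $L^2$, and $|y|^2-|x_*|^2$ is small in $L^1$. Test (10) against a cutoff again, writing its left side as $\Delta(|y|^2-|x_*|^2)$. This shows that $Dy$ is small in $L^2$, and hence in $L^q$ for some $q>2$. Morrey's inequality now gives
$$\operatorname{dist}(y,Kx_*)=O(e^{-\epsilon\tau}).$$
By the definition of $c$, we have $x_*\ne0$. So some $I_\nu^\infty$ is nonzero, and $c$ is rational.

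Set $c_{\ell+1}=c$ and $x_{\ell+1}=x_*$. Let $\sigma_{\ell+1}$ be $e^{ct}$ times the point of $Kx_*$ nearest to $y$. This does not depend on the branch of $t$. The frames in which $\sigma_{\ell+1}\in e^{ct}e^{2\pi ic\mathbb Z}x_*$ form a reduction to
$$K_{\ell+2}=\{k\in K:\ kx_*\in e^{2\pi ic\mathbb Z}x_*\}.$$
This group has smaller dimension, since $x_*$ is not $\mathfrak k$-fixed. Conditions (T1) and (T2) hold by construction.

For (T3), write $Dy=D^{\rm new}y+a_{\ell+1}y$. In a suitable branch, $y$ is close to $x_*$ and $D^{\rm new}y\perp\mathfrak kx_*$. So
$$|a_{\ell+1}|+|D^{\rm new}y|\le C|Dy| .$$
Together with the bound on $a'f_0$ in (11), this gives $\Theta_{\ell+1}\le C(|Dy|+\Theta)$. The earlier $\Theta_i$ change by $O(|a_{\ell+1}|)$. This proves Claim 2.

After finitely many extensions we reach a tower with $c=0$. Assume this from now on, and put $\mathsf n(\tau)=\int_{S^1}\mathcal N\,d\theta$.

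Integrate (10) over $S^1$. Absorb its two small terms by integrating them from infinity, the divergence term once and the other twice. We obtain a function $k$ with
$$k(\tau)=\int_{S^1}|y|^2d\theta+O(e^{-\epsilon\tau}),\qquad k''\ge\mathsf n\ge0 .$$

**Claim 3.** *$y$ is bounded.*

By (KN) and homogeneity,
$$|x|^2\le C\Big(|x^N|^2+|\mu_{\mathfrak k}(x)|+\sum_\nu|I_\nu(x-x^N)|^{2/d_\nu}\Big).$$
With (11) and Claim 1, this gives $|y|^2\le C(1+\sqrt{\mathcal N})$. Hence $k''\ge\epsilon k^2-C$. If the convex function $k$ were unbounded, it would blow up in finite time.

So $k$ is bounded and nonincreasing, and $\int\mathsf n<\infty$. In particular $|y|$ is bounded in $W^{1,2}(Z_T)$, and so in $L^4(Z_T)$. By interpolation, $g$ and $\Theta^2|y|^2$ are bounded in $L^q(Z_T)$ and $L^{q/2}(Z_T)$ respectively, for some $q>2$. The local maximum principle [GT, Theorem 8.17], applied to (10), proves Claim 3.

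Put $k_0=k-2\pi|x_*|^2$. By (19), (Ł) and Claim 3,
$$|k_0|\le C(\mathsf n+e^{-\epsilon\tau})^\gamma .$$
Thus $k_0$ decreases to $0$. Convexity gives
$$\int_T^{2T}\mathsf n\le-k_0'(T)\le2k_0(T/2)/T.\tag{20}$$
So $\mathsf n\le CT^{-2}$ at some point of $[T,2T]$, and therefore $k_0(2T)\le CT^{-2\gamma}$. Inserting this into (20) yields $\int_T^{2T}\mathsf n\le CT^{-1-2\gamma}$. By Cauchy–Schwarz,
$$\sum_{T\le n<2T}\|\sqrt{\mathcal N}\|_{L^2(Z_n)}\le CT^{-\gamma}.$$
Summing over dyadic $T$ proves Proposition 9. ∎

*Proof of Proposition 10.* Fix $q>2$, and define $q_*$ by $1/q_*=1/q+1/2$. Put
$$\mathcal M=1+e^{-\epsilon T}\|\Theta\|_{L^q(Z_{T-1}\cup Z_T\cup Z_{T+1})}.$$
It suffices to prove $\|\Theta\|_{L^q(Z_T)}\le C\mathcal M$. Starting from $\Theta=O(e^{C\tau})$, finitely many applications then show that $\Theta$ is bounded in $L^q(Z_T)$. Since $q$ is arbitrary and $\Theta$ is small in $L^2$, the proposition follows.

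We work on discs of a fixed small radius centred in $Z_T$, and we shrink them finitely many times. Write $O_q$ for a term whose $L^q$ norm is at most $C\mathcal M$.

The curvature $F_\Gamma$ tends to zero in $L^s$ for some $1<s\le q_*$, and
$$\|F_\Gamma\|_{q_*}\le C+C\|\Theta\|_2\|\Theta\|_q\le C\mathcal M .$$
Uhlenbeck's theorem [W1, Chapter 6] therefore gives a gauge with $\|\Gamma\|_{W^{1,q_*}}\le C\|F_\Gamma\|_{q_*}$. In this gauge $\Gamma=O_q$.

We prove $\Theta_j=O_q$ by induction on $j$. Put $Y=\pi_j\phi$, $\phi_0=\phi-Y$ and $\mathfrak n_j=\mathfrak m_j$. For $i<j$, let $\mathfrak n_i\subset\mathfrak m_i$ be the orthogonal complement of the $\mathfrak k_j$-fixed vectors. Let $a^{(i)}$ be the $\mathfrak n_i$-component of $a$. We first show that for $i\le j$,
$$\rho_i|a^{(i)}|\le C\rho_j\Theta,\qquad\rho_i\big|[a_\tau,a_\theta]_{\mathfrak n_i}\big|\le C\rho_j\Theta^2.\tag{21}$$

For $i=j$ this is clear. For $i<j$, truncate the tower at height $j-1$; its function $\Theta$ is at most a constant times ours. We have
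$$\sum_{i<j}a^{(i)}\phi_0=\pi_j(a\phi-aY)=O(\rho_j\Theta).$$
So (13) gives the first bound, and (14) gives the second for brackets among $a_1,\dots,a_{j-1}$. The other brackets have a factor in $\mathfrak k_j$, which preserves $\mathfrak n_i$ and its complement. They contribute $O(|a||a^{(i)}|)$. This proves (21).

By (T2), (21) and the induction hypothesis,
$$\pi_j(a\phi)=\sum_{i\le j}a^{(i)}\sigma_i+\rho_jO_q .$$
Also $\pi_jR_0=\rho_jO_q$. For $j=1$ this follows from $Q(u)=O(e^{-\epsilon\tau})$. For $j>1$ it follows from (16) and $|d_Au|\le C(1+\Theta_1)$. So (8) becomes
$$D^+Y+\sum_{i\le j}a^{(i)+}\sigma_i=\rho_jO_q.\tag{22}$$

Let $\xi\in\mathfrak n_i$ be a unit eigenvector of the quadratic form $|\xi x_i|^2$, with eigenvalue $s^2>0$. Put $\mu_\xi=\langle\mu(\phi),\xi\rangle$. Then $\mu_\xi=O(\rho_i\rho_j)$; for $i<j$ this uses (15). Moreover
$$d\mu_\xi=\omega(\xi\phi,D\phi)+O(\rho_i\rho_j|\Gamma|)=\omega(\xi\sigma_i,DY)+\rho_i\rho_jO_q .$$
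For $i<j$ the second equality follows from
$$\omega(\xi\phi,D\phi)=\omega(\xi\phi_0,DY)+\omega(\xi Y,\pi_iD\phi)$$
and $\Theta_i=O_q$. Differentiating $\langle\xi\sigma_i,Y\rangle=0$ gives $\langle\xi\sigma_i,DY\rangle=O(\rho_i\rho_j)$.

Define a bounded function and a one-form by
$$\eta=\frac{\mu_\xi}{s^2\rho_i\rho_j},\qquad\psi=\frac{\rho_i}{\rho_j}\langle a,\xi\rangle .$$
Pairing (22) with $\xi\sigma_i$ and with $i\xi\sigma_i$ yields
$$\psi_\tau=\partial_\theta\eta+O_q,\qquad\psi_\theta=-\partial_\tau\eta+O_q .$$
By (9) and (21), $\operatorname{curl}\psi=-s^2\rho_i^2\eta+r$, where $|r|\le C(1+|\Gamma|+\Theta)\Theta$. Hence
$$-\Delta\eta+s^2\rho_i^2\eta=\operatorname{div}O_q+r,\qquad\|r\|_{q_*}\le C\mathcal M .$$

For a constant $m>0$, Mikhlin's theorem shows that $(-\Delta+m^2)\eta=\operatorname{div}g_1+g_2$ implies
$$\|d\eta\|_q+m\|\eta\|_q\le C\big(\|g_1\|_q+m^{-1}\|g_2\|_q\big)$$
for compactly supported $\eta$, with $C$ independent of $m$. Apply this to $\eta$ times a cutoff, with $m$ the value of $s\rho_i$ at the centre. The term $r$ is the divergence of an $L^q$ field of comparable norm. The cutoff terms are controlled because $\eta$ is bounded. The variation of $\rho_i^2$ is absorbed because the disc is small.

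Thus $d\eta=O_q$, and so $\psi=O_q$. Letting $\xi$ run through eigenbases gives $|a_j|+\rho_j^{-1}|\pi_j(a\phi)|=O_q$. The Calderón–Zygmund inequality applied to (22) then gives $DY=\rho_jO_q$. Hence $\Theta_j=O_q$. This proves Proposition 10. ∎

## Appendix A. Linear charts and decay of the energy

*Proof of Proposition 6.* Let $x\in\mu^{-1}(0)$ have stabilizer $H$. The orbit is isotropic, so $T_xM=(\mathfrak gx\otimes\mathbb C)\oplus W'$ as unitary $H$-modules.

Every compact Riemannian $G$-manifold embeds equivariantly and isometrically in an orthogonal representation [MS]. Embed $Gx$ in this way in $V_{\mathbb R}$, with $x\mapsto x_1$. Choose a unitary $G$-module $V'$ whose restriction to $H$ contains $W'$, and put $\mathbb V=(V_{\mathbb R}\otimes\mathbb C)\oplus V'$.

Then $\mu(x_1)=0$, and there is an $H$-equivariant complex linear isometry $\iota:T_xM\to\mathbb V$ with $\iota(L_x\xi)=\xi x_1$. For small $\nu$ normal to the orbit, the map $g\exp_x\nu\mapsto g(x_1+\iota\nu)$ is an equivariant embedding. It is symplectic at the points of the orbit.

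The equivariant Moser argument makes it symplectic near the orbit without changing its differential there. The moment maps then agree, since both vanish on the orbit. ∎

**12. Lemma (isoperimetric inequality).** *For every $G$-connection over $S^1$ and every section $x$ of the associated bundle with fibre $\mathbb V$,*
$$\Big|\int_{S^1}\omega(x,\nabla_\theta x)\,d\theta\Big|\le C\int_{S^1}\big(|\nabla_\theta x|^2+|\mu(x)|\big)\,d\theta ,$$
*where $C$ depends only on the representation.*

*Proof.* Choose a gauge in which $\nabla_\theta=\partial_\theta+\eta$, with $\eta$ a constant in a fixed compact subset of a Cartan subalgebra. Expand $x=\sum x_{k\nu}e^{ik\theta}$ over integers $k$ and weights $\nu$. On $x_{k\nu}e^{ik\theta}$, the operator $\nabla_\theta$ acts by $i(k+\nu(\eta))$.

Each $\eta_0$ has a neighbourhood of values $\eta$ on which
$$|k+\nu(\eta_0)|\le C\,(k+\nu(\eta))^2\qquad\text{for all }k,\nu .$$
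Finitely many such neighbourhoods cover the compact set. The lemma now follows from the identity
$$\int_{S^1}\Big(\tfrac12\omega(x,\nabla_\theta x)+\langle\mu(x),\eta-\eta_0\rangle\Big)d\theta=\pi\sum_{k,\nu}(k+\nu(\eta_0))|x_{k\nu}|^2 .\qquad∎$$

*Proof of Proposition 7.* In this proof we use the Euclidean metric. Let $\mathsf E(R)$ be the energy in $\{|z|\ge R\}$, and let $\bar u:\mathbb C\to M/G$ be the induced map.

The section $\zeta=(d_Au(\partial_1),F_A(\partial_1,\cdot))$ satisfies $\widetilde{\mathcal D}_w\zeta=0$ and $|\zeta|^2=e_w$. Differentiating this equation and using compactness of the image gives
$$|\nabla^*\nabla\zeta|\le C(1+|\zeta|)|\nabla\zeta|+C(1+|\zeta|^2)|\zeta| .$$
Hence $\Delta e_w\ge-C(e_w+e_w^2)$. A nonnegative function satisfying this inequality obeys a mean value inequality on every unit disc where its integral is small enough [W2]. So for large $R$,
$$\sup_{|z|\ge R}e_w\le C\,\mathsf E(R-1).\tag{23}$$

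In particular, $e_w$ is bounded and $\bar u$ approaches a compact subset of $\mu^{-1}(0)/G$. Cover this subset by finitely many relatively compact parts of linear charts. There is $r_0>0$ such that, for large $|z|$, the $r_0$-ball about $\bar u(z)$ lies in one of them.

In a chart, the one-form $\varpi=\frac12\omega(x,\cdot)$ satisfies $d(\varpi(d_Au))=e_w\omega_0$. Consider a circle of radius $s$ that is mapped into a chart. Lemma 12 and the bound $|\mu|\le s^2|\mu|^2+s^{-2}$ give
$$\Big|\oint\varpi(d_Au)\Big|\le Cs^2\int_{S^1}e_w\,d\theta+Cs^{-2}.\tag{24}$$

**Claim.** *If $B_s(z)\subset\{|z|\ge R\}$ is mapped into one chart, then $\operatorname{diam}\bar u(B_{s/2}(z))\le C\,\mathsf E(R-1)^{1/4}$.*

For $z'\in B_{s/2}(z)$ and $r\le s/2$, let $\varepsilon(r)$ be the energy in $B_r(z')$. By (24), $\varepsilon\le Cr\varepsilon'+Cr^{-2}$. Integrating this and using (23),
$$\varepsilon(r)\le C\min\big\{(r/s)^\epsilon\,\mathsf E(R)+r^{-2},\ r^2\,\mathsf E(R-1)\big\}.$$
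So the sum of $\varepsilon(r)^{1/2}$ over dyadic $r\le s/2$ is at most $C\,\mathsf E(R-1)^{1/4}$. Now compose $\bar u$ with a $1$-Lipschitz function, and apply the Poincaré inequality on these discs and on $B_s(z)$. This proves the claim.

Fix a large $R$. We show by induction on $s=1,2,4,\dots$ that
$$\operatorname{diam}\bar u(B_s(z))\le C\,\mathsf E(R-1)^{1/4}<r_0\qquad\text{whenever }|z|\ge R+4s,\tag{25}$$
with $C$ independent of $s$. For $s=1$ this follows from (23). Suppose it holds for $s$, and let $|z|\geq R+8s$. Every disc $B_s(z')$ with $z'\in B_{2s}(z)$ is then mapped into a chart, so the claim applies to it. A bounded number of the discs $B_{s/2}(z')$ cover $B_{2s}(z)$, which completes the induction.

In particular, large circles about the origin have images of diameter tending to $0$. The forms $\varpi$ of two charts differ by a closed invariant form that vanishes in the orbit directions. Near any orbit, such a form is the differential of an invariant function. Hence, for large $r$,
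$$\mathcal A(r)=\oint_{|z|=r}\varpi(d_Au)$$
does not depend on the chart.

By Stokes' theorem, $\mathcal A+\mathsf E$ is constant. By (24), $|\mathcal A|\le-Cr\mathsf E'+Cr^{-2}$. Since $\liminf r|\mathsf E'(r)|=0$, the constant is zero. Therefore
$$\mathsf E\le-Cr\mathsf E'+Cr^{-2},$$
which implies $\mathsf E(r)=O(r^{-\epsilon})$.

By (25), the diameters of the images of dyadic annuli decay geometrically. So $\bar u$ converges at the rate $O(|z|^{-\epsilon})$, and its limit lies in $\mu^{-1}(0)/G$. This proves Proposition 7. ∎
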